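\documentclass[english,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{\bf The Exact Limits of Uphill Anomalous Transport in Inhomogeneous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A periodically driven inertial particle in a sinusoidal potential can travel against a static load, an effect known as \emph{absolute negative mobility} (ANM). With space-dependent damping, simulations by Mulhern found such motion for loads up to about $0.17$, in units of the largest force exerted by the potential. Here we determine exactly how large the load can be, allowing every symmetric driving waveform. The critical load is $2/\pi=0.6366\ldots$ for uniform damping, $\max_{x>0}(1-\cos x)/x=0.7246\ldots$ for damping profiles that share the reflection symmetry of the potential, and $1$ for unrestricted profiles. In each class we prove that no trajectory runs uphill at or above the critical load, and we construct uphill motion at every smaller load. In the two inhomogeneous classes this motion is shared by almost all initial conditions and survives weak thermal noise. Thus a frictional inhomogeneity, even one that produces no ratchet effect, can overcome loads that are out of reach for every uniform medium.
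\end{abstract}

\maketitle

\section{Introduction}
\noindent
A driven and damped particle in a periodic potential is one of the simplest systems whose response to a force can have the wrong sign. The standard model, which also describes a Josephson junction, is
\begin{equation}\label{eq:proto}
\ddot q=-\gamma\dot q-\sin q+f(t)+F,
\end{equation}
with damping $\gamma$, an unbiased periodic drive $f$, and a static load $F$. Motion opposite to $F$, called uphill motion or \emph{absolute negative mobility} (ANM), was found numerically in this model \cite{Machura,Speer} and then observed in experiment \cite{Nagel}. A survey of nearly $10^9$ parameter sets has since charted the effect for harmonic driving and loads up to about $0.24$ in the present units \cite{Wisniewski}.

Less is known analytically. Comparing two trajectories subject to the same forcing excludes ANM in the overdamped limit \cite{Speer}, and a recent argument of this type excludes negative differential mobility for a strongly damped inertial particle \cite{Seifert}. At weak damping and high frequency, the approximate theory of zero-crossing Shapiro steps gives uphill orbits for loads up to $\max J_1\approx0.58$, where $J_1$ is the Bessel function \cite{Levinsen,Kautz}. Pulsed drives are known to widen Shapiro steps \cite{Monaco}. This theory gives no bound outside its regime of validity, and it does not show that typical initial conditions reach the uphill orbit.

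Space-dependent damping adds further possibilities. If it is out of phase with the potential, it produces a ratchet current \cite{Dan,Saikia} which can carry a load \cite{Kharkongor}. Mulhern \cite{Mulhern} showed numerically that a frictional inhomogeneity can induce ANM, and that for his parameters the effect persists up to $F\approx0.17$. This raises two questions. How large a load can be overcome at all? And can an inhomogeneous medium do better than a well-tuned uniform one?

We answer both by finding the exact critical loads of uniform, symmetric and unrestricted media. The main result is the value $0.7246\ldots$ for symmetric inhomogeneous media. As in \cite{Mulhern}, ANM here means uphill motion at a given nonzero load, and we make no claim about linear response.

Section~\ref{sec:system} introduces the system and its symmetry. In \S\ref{sec:current} we state the results, prove the upper bounds, and compute the current in asymmetric media. The mechanism that attains the bound in symmetric media, and the phase-space structure that makes it typical, are the subject of \S\ref{sec:anm}. A summary closes the paper.

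\section{System}\label{sec:system}
We consider
\begin{equation}\label{eq:model}
\ddot q=-\gamma(q)\dot q-\sin q+f(t)+F+\sqrt{2D\gamma(q)}\,\zeta(t).
\end{equation}
The damping $\gamma(q)$ is smooth, positive and $2\pi$-periodic, with mean $\bar\gamma$, minimum $\gamma_-$ and maximum $\gamma_+$. The drive is smooth and symmetric, meaning that
\begin{equation}\label{eq:drive}
f(t+T/2)=-f(t),\qquad T=2\pi/\omega .
\end{equation}
Here $\zeta$ is unit Gaussian white noise and $D$ is the temperature. Unless noise is mentioned, $D=0$. After a shift of $q$ by $\pi/2$, the model of \cite{Mulhern} with positive damping is the case
\begin{equation}\label{eq:mulhern}
f=A\cos\omega t,\qquad \gamma=\bar\gamma[1-\lambda\cos(q+\phi)],
\end{equation}
with $0\le\lambda<1$.

We take $F>0$, so that uphill means to the left. The \emph{current} is $v=\lim_{t\to\infty}\langle q(t)\rangle/t$, where the brackets average over the noise and over a bounded ensemble of initial conditions, possibly a single point. Where the limit is not known to exist, statements about $v$ apply to every limit point.

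Three elementary properties will be used. First, velocities are bounded. With $b=1+F+\max|f|$, every deterministic trajectory enters and then stays in
\begin{equation}
K=\{|\dot q|\le (b+1)/\gamma_-\}.
\end{equation}
With noise, It\^o's formula gives $d\langle\dot q^2\rangle/dt\le-\gamma_-\langle\dot q^2\rangle+b^2/\gamma_-+2D\gamma_+$, and hence
\begin{equation}\label{eq:moment}
\limsup_{t\to\infty}\langle\dot q^2\rangle\le\sigma^2:=\frac{b^2}{\gamma_-^2}+\frac{2D\gamma_+}{\gamma_-}.
\end{equation}

Second, the friction force is a total derivative. With $\Gamma(q)=\int_0^q\gamma$, Eq.~\eqref{eq:model} takes the classical Li\'enard form
\begin{equation}\label{eq:lienard}
\frac{d}{dt}[\dot q+\Gamma(q)]=F-\sin q+f(t)+\text{noise}.
\end{equation}
Since $\tilde\Gamma(q)=\Gamma(q)-\bar\gamma q$ is periodic, it follows that
\begin{equation}\label{eq:balance}
\bar\gamma v=F-\overline{\langle\sin q\rangle},
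\end{equation}
where the long bar denotes a time average.

Third, call the medium \emph{symmetric} if $\gamma(-q)=\gamma(q)$. In that case, if $q(t)$ is a solution at load $F$, then $-q(t+T/2)$ is a solution at load $-F$. With noise this holds in distribution. This is the symmetry that forbids a ratchet effect \cite{Flach}. Uphill motion in a symmetric medium is therefore directed by the load itself, and it reverses when the load is reversed.

\section{Current}\label{sec:current}
Let $a_*=2.3311\ldots$ be the root of $\tan(x/2)=x$ in $(\pi/2,\pi)$. Put $\alpha_*=\pi-a_*$ and
\begin{equation}\label{eq:Fstar}
F_*=\max_{x>0}\frac{1-\cos x}{x}=\frac{1-\cos a_*}{a_*}=\sin a_* ,
\end{equation}
so that $F_*=0.7246\ldots$ Our results are the following.

\medskip\noindent
\textbf{(I) Uniform media.} \emph{If $F\ge2/\pi$, then for every constant $\gamma$ and every drive, all trajectories are bounded below, and $v\ge0$ at every temperature. If $0<F<2/\pi$, some constant $\gamma$ and some drive give an asymptotically stable uphill orbit.}

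\medskip\noindent
\textbf{(II) Symmetric media.} \emph{If $F\ge F_*$, then for every symmetric medium and every drive, all trajectories are bounded below, and $\liminf_{D\to0}v\ge0$. If $0<F<F_*$, there are a symmetric medium and a drive for which Lebesgue-almost every initial condition is attracted to a stable orbit with}
\begin{equation}\label{eq:orbit}
q(t+T)=q(t)-2\pi .
\end{equation}
\emph{For this medium and drive, $v\to-\omega$ as $D\to0^+$, whatever the initial ensemble.}

\medskip\noindent
\textbf{(III) Unrestricted media.} \emph{If $F\ge1$, all trajectories are bounded below, and $v\ge0$ at every temperature. If $0<F<1$ and $D\ge0$, there are a medium and a harmonic drive for which $v<0$ for every initial condition. For $F<1/2$ this can be achieved within the model \eqref{eq:mulhern}.}

\medskip
We begin with the upper bounds in (I) and (II). The idea is to eliminate the drive by comparing a trajectory with its mirror image. Let $q_1$ and $q_2$ be solutions with the same drive and with loads $F$ and $-F$, and set
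\begin{equation}
\theta=\frac{q_2-q_1}{2},\qquad p=\dot\theta+\frac{\Gamma(q_2)-\Gamma(q_1)}{2}.
\end{equation}
By Eq.~\eqref{eq:lienard},
\begin{equation}\label{eq:pair}
\dot p=-F-\cos\frac{q_1+q_2}{2}\,\sin\theta\le|\sin\theta|-F .
\end{equation}
It suffices to show that $\theta$ is bounded above. Indeed, the choice $q_2(t)=-q_1(t+T/2)$ then shows that $q_1(t)+q_1(t+T/2)$ is bounded below. As the velocity is bounded, $q_1$ is bounded below too.

\emph{Uniform media.} Let $F\ge2/\pi$. The function $W_0(\theta)=\int_0^\theta(2/\pi-|\sin x|)\,dx$ has period $\pi$. Since $p=\dot\theta+\gamma\theta$, Eq.~\eqref{eq:pair} gives
\begin{equation}
\frac{d}{dt}\Big[\tfrac12\dot\theta^2+W_0(\theta)\Big]\le-\gamma\dot\theta^2
\quad\text{while }\dot\theta>0.
\end{equation}
A rightward run of $\theta$ that starts from rest therefore cannot reach the next global maximum of $W_0$. Only a run already in progress at $t=0$ can do so. That run loses an energy of at least $c_0=\gamma\int_0^\pi[2(\max W_0-W_0)]^{1/2}d\theta>0$ in each complete passage between successive maxima. Hence
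\begin{equation}\label{eq:uniform}
\theta(t)\le\theta(0)+2\pi+\pi\dot\theta(0)^2/(2c_0).
\end{equation}
For $D>0$, give both particles the same noise. It is additive and cancels from Eq.~\eqref{eq:pair}, so Eq.~\eqref{eq:uniform} still holds. Choose the initial state of $q_2$ independently of the noise, such that $q_2(t)$ is distributed as $-q_1(t+T/2)$. Averaging Eq.~\eqref{eq:uniform} then gives $v\ge0$.

\emph{Symmetric media.} Let $F\ge F_*$, so that $\dot p\le|\sin\theta|-F_*$. For integer $n$ put $p_n=p-n\pi\bar\gamma$. Then
\begin{equation}\label{eq:sign}
p_n-\dot\theta=\frac12\int_{q_1+2\pi n}^{q_2}\gamma(q)\,dq ,
\end{equation}
which has the sign of $\theta-n\pi$. We will use nothing else about the profile.

Let $\theta_n=n\pi+\alpha_*$, and call $[\theta_{n-1},\theta_n]$ the $n$th cell. In this cell $x=\theta-n\pi$ ranges over $[-a_*,\alpha_*]$. Define a continuous function $W$ on that interval by
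\begin{equation}
\begin{aligned}
W(x)&=0&&\text{on }[-\alpha_*,0],\\
W'(x)&=F_*-|\sin x|&&\text{elsewhere}.
\end{aligned}
\end{equation}
It decreases on $[-a_*,-\alpha_*]$ and increases on $[0,\alpha_*]$. By Eq.~\eqref{eq:Fstar},
\[
W(-a_*)-W(\alpha_*)=1-\cos a_*-F_*a_*=0,
\]
so $W$ takes its maximum $W_*$ at both ends of the cell. Consider
\begin{equation}
H_n=\tfrac12\max(p_n,0)^2+W(x).
\end{equation}
If $H_n>W_*$, then $p_n>0$ and
\begin{equation}
\dot H_n\le p_n(|\sin x|-F_*)+W'(x)\dot\theta\le0 .
\end{equation}
To check the last inequality, note that on $(-\alpha_*,0)$ we have $W'=0$ and $|\sin x|\le F_*$. On the other two intervals the middle expression equals $W'(x)(\dot\theta-p_n)$, whose factors have opposite signs by Eq.~\eqref{eq:sign}. The corner $x=0$ is met only at isolated times, because $\dot\theta=p_n>0$ there.

Suppose now that $\theta$ stays in the $n$th cell during $[t',t]$, with $\theta(t)=\theta_n$ and $p_n(t)>0$. Then $H_n(t)>W_*$, so $H_n$ cannot decrease as time is run backwards, and $H_n(t')\ge\frac12p_n(t)^2+W_*$. Since $W\le W_*$, we obtain
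\begin{equation}\label{eq:back}
p(t')\ge p(t).
\end{equation}

Finally, suppose that $\theta$ reaches some $\theta_n>\theta(0)$. At the first such time $\dot\theta\ge0$, so $p>n\pi\bar\gamma$ by Eq.~\eqref{eq:sign}. Follow the solution backwards until $t=0$ or $\theta=\theta_{n-1}$. By Eq.~\eqref{eq:back}, we still have $p>n\pi\bar\gamma$ there. Whenever $\theta=\theta_m$ with $m<n$ and $p>n\pi\bar\gamma$, Eq.~\eqref{eq:sign} gives $\dot\theta\ge p_n>0$, so the backward solution enters the $m$th cell. It cannot leave that cell through its upper end. That would require $\dot\theta\le0$, whereas Eq.~\eqref{eq:back} would again give $p>n\pi\bar\gamma$ and hence $\dot\theta>0$.

The backward solution thus descends through finitely many cells until $t=0$, and Eq.~\eqref{eq:back} applies in each. We conclude that
\begin{equation}
p(0)>n\pi\bar\gamma .
\end{equation}
This fails for large $n$, so $\theta$ is bounded above. The deterministic bound in (II) follows.

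\emph{Unrestricted media.} For $F\ge1$ the quantity $\dot q+\Gamma(q)-\int_0^tf$ is nondecreasing, so $q$ is bounded below. At any temperature Eq.~\eqref{eq:balance} gives $v\ge0$.

For the converse let $F<1$ and $f=A\cos\omega t$, and define
\begin{equation}
F_0=\frac{1}{2\pi\bar\gamma}\int_0^{2\pi}\gamma(q)\sin q\,dq .
\end{equation}
Put $h(q)=\sin q-F_0$ and $G(q)=\int_0^q\gamma h$. Then $|h|\le2$, and $G$ is periodic with $|G|\le2\pi\bar\gamma$. The variable $Z=h(q)\dot q+G(q)$ obeys
\begin{equation}
\dot Z=\dot q^2\cos q+h(q)\,(F-\sin q+A\cos\omega t)+\text{noise},
\end{equation}
with no It\^o correction because $Z$ is linear in $\dot q$. For $\delta>0$ let
\[
\chi(t)=\frac{\cos\omega t}{\cos^2\omega t+\delta^2}.
\]
We have $|\chi|\le1/(2\delta)$ and $|\dot\chi|\le\omega/\delta^2$. The time average of $d\langle\chi Z\rangle/dt$ vanishes, so Eq.~\eqref{eq:moment} yields
\[
A\,\Big|\overline{\langle h\rangle\chi\cos\omega t}\Big|\le\frac{\sigma^2+4}{2\delta}+\frac{2\omega(\sigma+\pi\bar\gamma)}{\delta^2}.
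\]
Moreover $1-\chi\cos\omega t$ is positive and has mean $\delta/\sqrt{1+\delta^2}\le\delta$. Together with Eq.~\eqref{eq:balance}, this gives for every initial condition
\begin{equation}\label{eq:ratchet}
|\bar\gamma v-F+F_0|\le2\delta+\frac{\sigma^2+4}{2\delta A}+\frac{2\omega(\sigma+\pi\bar\gamma)}{\delta^2A}.
\end{equation}
Fix $D$ and the shape $\gamma(q)/\bar\gamma$, and take $\bar\gamma=A$, $\omega=1/A$ and $\delta=A^{-1/3}$. As $A\to\infty$, $\sigma$ stays bounded and the right side is $O(A^{-1/3})$. Hence $v<0$ for large $A$ whenever $F<F_0$.

Concentrating the friction near $q=\pi/2$ brings $F_0$ arbitrarily close to $1$. For the profile \eqref{eq:mulhern}, $F_0=\frac12\lambda\sin\phi$, which can be arbitrarily close to $1/2$. This proves (III). The limiting value $-\frac12\lambda\sin\phi$ of the unloaded current was found for the overdamped, adiabatically rocked ratchet by Dan, Mahato and Jayannavar \cite{Dan}. Equation~\eqref{eq:ratchet} extends it to inertial particles, finite frequencies and arbitrary profiles, with an error bound.

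\section{Absolute Negative Mobility}\label{sec:anm}
In a symmetric medium $F_0=0$, so a different mechanism is needed. We first choose the medium, then design a pulse, and then examine the whole phase space. The drive will alternate pulses with pauses for relaxation. Kicks followed by relaxation also underlie the mechanism proposed in \cite{Bialas} for particles driven by active noise.

\emph{The medium.} Fix $0<F<F_*$, and let $\alpha=\arcsin F<\alpha_*$. The tilted potential $U(q)=-\cos q-Fq$ has a minimum at $\alpha$ and a maximum at $\pi-\alpha$. By Eq.~\eqref{eq:Fstar} we can choose $a\in(\pi/2,a_*)$ with $U(a)>U(0)$. Define speeds $0<w_0<w_1$ by
\begin{equation}\label{eq:speeds}
\tfrac12w_0^2=U(0)-U(\alpha),\quad \tfrac12w_1^2=U(a)-U(\alpha).
\end{equation}
Choose $M\ge4$ so large that
\begin{equation}\label{eq:M}
\frac{\pi F}{M}\ln\Big(1+\frac{M\alpha}{\pi w_0}\Big)<w_1-w_0 .
\end{equation}
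For example, for $F=2/3>2/\pi$ one may take $a=2.2$ and $M=36$. Set
\begin{equation}
\gamma(q)=\epsilon+\beta(q).
\end{equation}
Here $\beta\ge0$ is smooth, even and $2\pi$-periodic. On $[0,\pi]$ it is supported in the strip $[a,a_*]$ and has integral $M$. The constant $\epsilon>0$ will be small. Each well is thus nearly frictionless, with a viscous strip on either slope.

Consider first the undriven motion. In the strip $\sin q\ge F_*>F$, so $\dot q+\Gamma(q)$ decreases there. During a complete crossing from $a$ to $a_*$ we therefore have $\dot q\ge\Gamma(a_*)-\Gamma(q)$. Such a crossing requires an entry speed of at least $M$, and it dissipates the energy
\begin{equation}
\int_a^{a_*}\gamma\dot q\,dq\ge M^2/2>2\pi F .
\end{equation}
This exceeds the work done by the load over one spatial period. Every trajectory is therefore bounded above, and it is bounded below because its energy decreases. By LaSalle's principle it tends to an equilibrium.

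On the cylinder $q\bmod2\pi$ the equilibria are a hyperbolic sink at $\alpha$ and a hyperbolic saddle at $\pi-\alpha$. A connection between saddles would have to advance by $j\ge1$ periods. It would dissipate exactly $2\pi Fj$ while crossing $j$ copies of the strip, which is impossible. So both unstable branches of the saddle end at the sink.

In the same way, a leftward crossing of $[-a_*,-a]$ requires an entry speed of at least $M$. Since $U\ge U(\alpha)$ on $[-a_*,a_*]$, a state in
\begin{equation}\label{eq:trap}
|q|<a,\qquad \tfrac12\dot q^2+U(q)<U(\alpha)+8
\end{equation}
can cross neither strip. It converges to $q=\alpha$ for every $\epsilon>0$.

\emph{The pulse.} Write $q=y+s(t)$ and apply the force $u=\ddot s+\bar\gamma\dot s$. With $P=\dot y+\Gamma(q)-\bar\gamma s$, Eq.~\eqref{eq:lienard} becomes
\begin{equation}\label{eq:frame}
\dot y=P-\bar\gamma y-\tilde\Gamma(y+s),\quad \dot P=F-\sin(y+s).
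\end{equation}
These equations are globally Lipschitz and contain no derivative of $s$. We may therefore allow jumps in $s$ and smooth them afterwards. By Gronwall's inequality, a change of $s$ that is small in $L^1$ has a small effect on $(y,P)$.

We use three modes. The \emph{upright} mode has $s=0$:
\begin{equation}
\dot y=P-\Gamma(y),\qquad\dot P=F-\sin y .
\end{equation}
The \emph{inverted} mode has $s$ equal to an odd multiple of $\pi$:
\begin{equation}
\dot y=P-\Gamma(y+\pi)+\Gamma(\pi),\quad\dot P=F+\sin y .
\end{equation}
In the \emph{swept} mode, $s$ rises linearly from $0$ to $(2k+1)\pi$ in a fixed time. As $k\to\infty$ the motion converges uniformly to that of
\begin{equation}\label{eq:swept}
\dot y=P-\bar\gamma y,\qquad\dot P=F .
\end{equation}
Indeed, $\sin$ and $\tilde\Gamma$ have zero mean, so along a solution of Eq.~\eqref{eq:swept} the omitted terms have time integrals $O(1/k)$, and Gronwall's inequality applies. All three modes are unchanged under $s\to-s$.

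Set $\epsilon=0$ for the moment, so that $\bar\gamma=M/\pi$. The particle starts at rest at the bottom of the well, $(y,P)=(\alpha,0)$. The pulse has four stages.

(1) Use the inverted mode until $P=3$. The term $\Gamma(y+\pi)-\Gamma(\pi)$ vanishes at $y=\alpha$ and equals $M$ at $y=\pi-a$. Hence $y$ stays in $[\alpha,\pi-a]$ while $0\le P\le3$. There $\dot P\ge2F$, so the stage ends in finite time.

(2) Use the upright mode until the particle returns to $y=\alpha$ with $P<0$. It first moves without friction, and $U$ rises by less than $2$, so it reaches $y=a$ with $0<P\le3$. It cannot reach $a_*$, where $\dot y=P-M<0$, and it cannot leave the strip through $a$ while $P>0$. Since $\dot P\le F-F_*<0$ in the strip, $P$ vanishes at a point of $[a,a_*)$. From then on $\dot y\le P<0$, and
\[
\frac{d(P^2/2)}{d(-y)}=(\sin y-F)\frac{P}{\dot y}.
\]
Here $0<P/\dot y\le1$, with equality to $1$ on $[\alpha,a]$. The particle therefore arrives at $\alpha$ with $-2\le P\le-w_1$.

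(3) Use the swept mode until $y=0$. As long as $P\le-w_0$ we have $\dot y\le-w_0-\bar\gamma y$, so this takes a time of at most $\bar\gamma^{-1}\ln(1+\bar\gamma\alpha/w_0)$. By Eq.~\eqref{eq:M}, $P$ grows by less than $w_1-w_0$ in that time. The stage ends with $-2\le P<-w_0$.

(4) Use the inverted mode until $y=\alpha-\pi$. Initially $\dot y=P$. The interval $[-\alpha,0]$ is frictionless and presents a barrier of height $\int_{-\alpha}^0(F+\sin y)\,dy=w_0^2/2$, which the particle clears. On $(\alpha-\pi,-\alpha)$ the force points to the left, so the particle can neither turn back nor come to rest. The last part of this interval is frictionless, so it reaches $\alpha-\pi$ in finite time. Its kinetic energy has then grown by less than $2$, and is below $4$.

Stage (3) is where the inhomogeneity pays off. The sweep spreads the friction of the strips over all space, and this carries the particle almost without loss across $0<y<\alpha$, where the load exceeds any force the potential could supply. In stages (2) and (4) the same medium is frictionless where inertia is needed.

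Now fix the four durations. Take $\epsilon>0$ small and $k$ large, and smooth $s$ so that it equals $0$ near the start and $(2k+1)\pi$ near the end. We obtain a smooth pulse $u$ of compact support. It takes the rest state $q=\alpha$ into the open set \eqref{eq:trap} shifted by $2\pi k$. The opposite pulse $-u$ corresponds to $-s$ and gives the same limiting motion of $y$. It therefore takes the rest state into the set \eqref{eq:trap} shifted by $-2\pi(k+1)$. The two displacements add up to $-2\pi$.

Let $f$ consist of $u$, a pause of length $\tau$, then $-u$, and another such pause, repeated periodically. This drive satisfies Eq.~\eqref{eq:drive}. Denote the undriven flow by $\varphi^t$, and the maps induced by $\pm u$ by $\Psi_\pm$. Choose a closed ellipse $\Omega$ around the sink, forward invariant under $\varphi^t$, and so small that $\Psi_\pm(\Omega)$ lie in the basins of the two wells just identified.

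On compact subsets of such a basin, $\varphi^\tau$ tends uniformly to the sink and its derivative tends to zero. For large $\tau$, both maps $\varphi^\tau\Psi_\pm$ are therefore contractions of $\Omega$ into its interior, modulo $2\pi$. This gives a stable orbit obeying Eq.~\eqref{eq:orbit} that attracts all of $\Omega$.

\emph{Almost every trajectory runs uphill.} We now work on the cylinder. Let $\mathcal W^u$ and $\mathcal W^s$ be the unstable and stable manifolds of the undriven saddle. We first arrange that both curves $\Psi_\pm(\mathcal W^u)$ are transverse to $\mathcal W^s$.

To do so, append to $u$ two narrow bumps with areas $c_1$ and $c_2$, a short time $d$ apart. In the limit of narrow bumps, the derivatives of the final state with respect to $c_1$ and $c_2$ are $\pm(d+O(d^2),1+O(d))$ and $\pm(0,1)$. These vectors are independent, uniformly on the bounded set $\mathcal W^u$. The parametric transversality theorem \cite{Hirsch} says that if a smooth family of maps is jointly a submersion, then almost every member is transverse to a given submanifold. So almost every small $(c_1,c_2)$ works for both signs. A small change preserves the properties of the pulse established above. We fix this pulse, and with it $\Omega$ and $K$, before choosing $\tau$.

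A smooth planar flow is $C^1$-conjugate to its linear part near a hyperbolic saddle \cite{Hartman}. Take such coordinates, in which
\[
\varphi^t(\xi,\eta)=(e^{\mu_+t}\xi,\,e^{-\mu_-t}\eta),\qquad\mu_\pm>0 .
\]
Let $Q=\{|\xi|\le r,\ |\eta|\le r'\}$ be a box inside this chart, with $r'\le r$ so small that its exit sides $|\xi|=r$ lie in the basin of the sink. By compactness there is a time $t_0$ within which every point of $K$ enters $Q\cup\Omega$, and every point of the exit sides enters $\Omega$.

Call a driven trajectory \emph{exceptional} if it is never in $\Omega$ at the start of a pulse. All other trajectories converge to the uphill orbit. Once an exceptional trajectory has entered $K$, it must spend the whole interval $[t_0,\tau-t_0]$ of every pause in $Q$. Let $z_n=(\xi_n,\eta_n)$ be its state a time $t_0$ before the $n$th pulse. Write $\Theta_\pm=\varphi^{t_0}\Psi_\pm\varphi^{t_0}=(X_\pm,Y_\pm)$ in the chart. With alternating signs, both $z_n$ and $\Theta_\pm z_n$ then lie in $Q$, and
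\begin{equation}\label{eq:rec}
\begin{aligned}
\xi_{n+1}&=e^{\mu_+(\tau-2t_0)}X_\pm(z_n),\\
\eta_{n+1}&=e^{-\mu_-(\tau-2t_0)}Y_\pm(z_n).
\end{aligned}
\end{equation}
Put $\rho=e^{-\min(\mu_+,\mu_-)(\tau-2t_0)}$. After discarding initial terms, we have $|\eta_n|\le\rho r$ and $|X_\pm(z_n)|\le\rho r$ for all $n\ge0$.

Consider the points $z\in Q$ with $\eta=0$, $\Theta_\pm z\in Q$ and $X_\pm(z)=0$. They form a compact set on which $\partial_\xi X_\pm\ne0$ by transversality, so there are finitely many. Surround them by $N$ small discs on which $|\partial_\xi X_\pm|\ge1/C$ and all first derivatives of $X_\pm$ and $Y_\pm$ are bounded by $C\ge1$. Neither $N$ nor $C$ depends on $\tau$. By compactness, when $\rho$ is small every $z_n$ lies in a disc belonging to the appropriate sign.

Suppose that two such sequences are in the same disc at step $n$, and that their differences obey $|\Delta\eta_n|\le|\Delta\xi_n|/(2C^2)$. The mean value theorem gives $|\Delta X|\ge|\Delta\xi_n|/(2C)$ and $|\Delta Y|\le2C|\Delta\xi_n|$. Hence
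\begin{equation}
|\Delta\xi_{n+1}|\ge\frac{|\Delta\xi_n|}{2C\rho},\quad
|\Delta\eta_{n+1}|\le4C^2\rho^2|\Delta\xi_{n+1}| .
\end{equation}
Choose $\tau$ so large that $8C^4\rho^2\le1$ and $2CN\rho<1$. The condition on the differences then passes from each step to the next.

On a line $\eta_0=\text{const}$ that condition holds initially. The starting points on this line that share their first $m$ discs therefore form a set of diameter at most $2r(2C\rho)^m$. There are at most $N^m$ such sets, and their total length tends to zero as $m\to\infty$. By Fubini's theorem, the closed set of all starting points $z_0$ has zero area. Every exceptional initial condition lies in one of countably many preimages of such sets under diffeomorphisms. The exceptional set thus has zero area, as claimed in (II).

\emph{Thermal noise.} Sample Eq.~\eqref{eq:model} once per period, which gives a Markov chain on the cylinder. By Eq.~\eqref{eq:moment} its time-averaged distributions are tight. Their limit points $\nu_D$ are stationary, and satisfy
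\begin{equation}\label{eq:tight}
\nu_D(|\dot q|>R)\le\sigma^2/R^2 .
\end{equation}
Each limit point $v$ is given by Eq.~\eqref{eq:balance}, with the average taken over one period starting from some $\nu_D$. As $D\to0$, noisy paths converge to deterministic ones, uniformly for bounded initial data. Every weak limit of $\nu_D$ is therefore invariant for the deterministic dynamics, and $v$ converges to the current of that limit. The same reasoning applies to any medium, drive and load. For a symmetric medium with $F\ge F_*$, all trajectories are bounded below, so the limiting current is nonnegative. This completes the first half of (II).

For the system constructed above, it remains to show that $\nu_D(\Omega)\to1$, because the only invariant measure in $\Omega$ sits on the uphill orbit. We use two Freidlin--Wentzell estimates \cite{DZ}. They hold on a fixed time interval, uniformly on compact sets of initial states, after cutting off the coefficients at large velocity. First, a fixed deviation from the deterministic path has probability at most $e^{-c/D}$, for some $c>0$ and small $D$. Second, a fixed tube around the path produced by an additional force $\psi(t)$ has probability at least $e^{-(I+o(1))/D}$, where $I=\int\psi^2dt/(4\gamma_-)$.

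By the first estimate, the chain leaves $\Omega$ in one step with probability at most $e^{-c/D}$. To apply the second, note that adding a small combination of $t^2$ and $t^3$ to $q(t)$ on $[0,T]$ moves the final state to any nearby point, and requires only a small additional force. The basin of the uphill orbit is open and, having full measure, dense. Every state can thus be steered into it with $I<c/4$. By compactness, for each $R$ there is an $n$ such that every state with $|\dot q|\le R$ is in $\Omega$ after $n$ steps with probability at least $e^{-c/(2D)}$, for small $D$.

In a stationary state the $n$-step probability flows into and out of $\Omega$ are equal. Therefore
\begin{equation}
\nu_D\big(\{|\dot q|\le R\}\setminus\Omega\big)\le n\,e^{-c/(2D)} .
\end{equation}
Let $D\to0$ and then $R\to\infty$, using Eq.~\eqref{eq:tight}. This gives $\nu_D(\Omega)\to1$ and $v\to-\omega$, and completes the proof of (II).

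\emph{Attaining the uniform bound.} Let $F<2/\pi$, and define $\alpha$, $U$ and $w_0$ as before. Set $\gamma=0$ at first, so that the upright and inverted modes read $\ddot y=F\mp\sin y$. Since
\[
U(\pi-\alpha)-U(0)-\tfrac12w_0^2=2-\pi F>0,
\]
the energy $E_1=U(0)+\frac12w_0^2+\kappa$ is below $U(\pi-\alpha)$ for small $\kappa>0$.

Start from rest at $\alpha$ in the inverted mode. Then $\frac12\dot y^2+U(y)$ grows at the rate $2\dot y\sin y$, and it reaches $E_1$ before $y$ reaches $\pi-\alpha$. At that moment switch to the upright mode. The particle swings back and passes $y=0$ with kinetic energy $\frac12w_0^2+\kappa$. Now invert, so that it reaches $y=-\alpha$ with kinetic energy $\kappa$. Then use the upright mode, which stops it within a distance $\kappa/(2F)$, and finally invert once more.

The particle is now at rest just to the left of the saddle, strictly inside the separatrix loop of the well at $y=\alpha-\pi$. The interior of this loop lies in the basin of that well for every $\gamma>0$. The particle still ends there if $\gamma>0$ is small and $s$ is smoothed. The contraction argument above, with $k=0$, gives a stable orbit obeying Eq.~\eqref{eq:orbit}. This completes the proof of (I).

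The number $2/\pi$ is also what the approximate theory of Shapiro steps \cite{Kautz,Monaco} gives when the imposed phase is a square wave. Result (I) shows that no choice of uniform damping, frequency, symmetric waveform or temperature can exceed it.

\section{Summary}
\noindent
We have determined the loads against which a symmetrically driven inertial particle can climb a sinusoidal potential. Uphill motion is possible precisely for $F<2/\pi$ in uniform media, for $F<0.7246\ldots$ in symmetric inhomogeneous media, and for $F<1$ in unrestricted media. Within the harmonic model of \cite{Mulhern}, where the effect was seen numerically up to $F\approx0.17$, other parameter values send every trajectory uphill at any prescribed load below $1/2$.

In the range $2/\pi\le F<0.7246\ldots$, no uniform medium has a single uphill trajectory. Yet a suitable symmetric medium sends almost every trajectory uphill, and its current stays uphill under weak noise. The mechanism lets the drive switch the effective friction on and off, which a uniform medium does not allow.

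The drives that approach the bounds in (I) and (II) are pulsed and tailored to the load, and we have not optimised the speed of transport. It remains open how closely a harmonic drive can approach these two bounds, and whether the bound in (II) also holds at a fixed positive temperature.

\end{document}
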